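\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ovt}{\mathbin{\bar{\otimes}}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Continuous cores of free Araki-Woods factors]{A short proof of (semi)solidity for the continuous cores of free Araki-Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Houdayer's theorem that the continuous core of a type ${\rm III_1}$ free Araki-Woods factor is semisolid, and is solid when the underlying representation of $\R$ is mixing. Both statements follow from one commutator identity on the Fock space and one averaging argument. Mixing serves only to make an integral operator compact. The proof uses no deformation, no intertwining-by-bimodules, and no exactness or local reflexivity.
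\end{abstract}

\subjclass[2020]{46L10; 46L54}
\keywords{Free Araki-Woods factors; Continuous cores; (Semi)solid factors; Creation operators}

\maketitle

\section{Introduction and statement of the main result}

Shlyakhtenko \cite{Sh97} attached a von Neumann algebra $\cM = \Gamma(H_\R, U_t)''$ to every orthogonal representation $(U_t)$ of $\R$ on a separable real Hilbert space $H_\R$. For $\dim H_\R \geq 2$ these are non-amenable factors, known as the \emph{free Araki-Woods factors} (see the survey \cite{Va05}). The trivial representation gives a free group factor, and a non-trivial periodic one gives a factor of type ${\rm III}_\lambda$ with $0 < \lambda < 1$. In the remaining cases $\cM$ is of type ${\rm III_1}$, so that its \emph{continuous core} $M = \cM \rtimes_\sigma \R$ is a ${\rm II_\infty}$ factor. We are concerned with relative commutants in $M$. The following notions are due to Ozawa \cite{Oz04, Oz06}.

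\begin{df}
A ${\rm II_1}$ factor $N$ is \emph{solid} (resp.\ \emph{semisolid}) when $A' \cap N$ is amenable for each diffuse (resp.\ type ${\rm II_1}$) von Neumann subalgebra $A \subset N$. A ${\rm II_\infty}$ factor $M$ is \emph{solid} (resp.\ \emph{semisolid}) when all its non-zero finite corners $qMq$ are. A factor is \emph{prime} when it is not a tensor product of two diffuse factors.
\end{df}

Call $(U_t)$ \emph{mixing} when all its matrix coefficients vanish at infinity. Our purpose is to give a short proof of the main theorem of \cite{Ho10}.

\begin{theo}[Houdayer]\label{main}
Suppose that $\cM = \Gamma(H_\R, U_t)''$ is of type ${\rm III_1}$, and let $M$ be its continuous core.
\begin{enumerate}
\item The ${\rm II_\infty}$ factor $M$ is semisolid, non-amenable and prime.
\item If $(U_t)$ is mixing, then $M$ is solid.
\end{enumerate}
\end{theo}

The original proof belongs to Popa's deformation/rigidity theory. A malleable deformation and a spectral gap argument intertwine a relative commutant into $L(\R)$. For (2), a second argument then controls the relative commutants of diffuse subalgebras of $L(\R)$. Houdayer and Ricard \cite{HRi11} and Houdayer and Raum \cite{HRa15} obtained stronger conclusions within the same theory.

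The work closest to ours follows Ozawa's ${\rm C}^*$-algebraic method \cite{Oz04, Oz06}. There one shows that a multiplication map is continuous for the minimal tensor norm modulo an ideal, and then passes to von Neumann algebras by local reflexivity. Creation operators were used for this purpose by Shlyakhtenko \cite{Sh04} and, for free Araki-Woods factors, by Houdayer (see \cite[Appendix C]{HI17}). Isono adapted the method to continuous cores and deduced their semisolidity from his condition ${\rm (AOC)}^+$ \cite[Theorem C]{Is15}. He recently proved a boundary property of this kind for the cores of all $q$-Araki-Woods factors \cite{Is26}. In these results the ideal is larger than the compact operators, so solidity requires a further step. In the theory of biexact von Neumann algebras of Ding and Peterson \cite{DP23}, such a step is provided by the upgrading theorems for mixing subalgebras in \cite{TY25, KY26}.

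The proof below needs no tensor norms, no local reflexivity and no second stage for the mixing case. Let $q \in M$ be a finite projection and $A \subset qMq$ a subalgebra. There are three ingredients.

\begin{enumerate}
\item The core acts on $\cF \otimes L^2(\R)$, where $\cF$ is the Fock space. The commutator of a left creation operator with a generator of $M'$ is zero or of the form $p \otimes f$. Here $p$ is a rank one projection and $f$ is a matrix coefficient of $(U_t)$.

\item Averaging over $A$ annihilates these commutators. For $A$ of type ${\rm II_1}$, the reason is that averaging over $n \times n$ matrix units brings the norm of $p \otimes 1$ down to at most $1/n$. For $A$ diffuse and $(U_t)$ mixing, the reason is that $p \otimes f$ becomes compact after a convolution.

\item The averaging map therefore sends the ${\rm C}^*$-algebra $\cT$ generated by the left creation operators and the modular flow into $M$. It follows that the identity of $A' \cap qMq$ factors through $\cT^{**}$, which is amenable for elementary reasons.
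\end{enumerate}

The idea of averaging over $A$ to remove commutators is Ozawa's. Working in the normal summand of a bidual, as we do in (3), is a device found in \cite{BC15, DKEP23, DP23}. Lemma \ref{bidual} is a known consequence of the nuclearity of Cuntz-Toeplitz algebras and of their crossed products by abelian groups (see \cite{BO08}). We prove it directly, by describing a commutant as a set of fixed points as in \cite{BJKW00}. Our contribution is the direct route from (1) to amenability, together with the treatment of the mixing case in (2).

Section \ref{background} describes $M$ and $M'$ and proves that $\cT^{**}$ is amenable. Section \ref{results} contains the proof of Theorem \ref{main}.

\section{Preliminary background}\label{background}

\subsection{Free Araki-Woods factors and their cores}

Extend the strongly continuous representation $(U_t)$ to $H = H_\R \otimes_\R \C$, and write $U_t = B^{it}$ with $B$ positive and non-singular. Inner products are linear in the first variable. A \emph{coefficient} is a function
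\[
f(s) = \langle U_s \xi, \eta \rangle, \qquad \xi, \eta \in H.
\]
Coefficients are bounded and continuous, and they lie in $C_0(\R)$ when $(U_t)$ is mixing.

On the full Fock space $\cF = \C\Omega \oplus \bigoplus_{n \geq 1} H^{\otimes n}$, where $\Omega$ is regarded as the empty tensor, define for $\xi \in H$
\begin{align*}
\ell(\xi)\zeta &= \xi \otimes \zeta, & W(\xi) &= \ell(\xi) + \ell(\xi)^*, \\
r(\xi)\zeta &= \zeta \otimes \xi, & W_r(\xi) &= r(\xi) + r(\xi)^*.
\end{align*}
Let $K = \bigl(\frac{2}{1 + B^{-1}}\bigr)^{1/2} H_\R \subset H$. By definition,
\[
\cM = \Gamma(H_\R, U_t)'' = \{W(\xi) : \xi \in K\}''.
\]
The operator $\bigl(\frac{2}{1 + B^{-1}}\bigr)^{1/2}$ identifies this model with the one in \cite{Sh97, Ho10}, where the inner product is modified instead.

We use the modular theory of $\cM$, computed in \cite{Sh97}. The vector $\Omega$ is cyclic and separating. The modular group of its vector state is $\sigma_t = \Ad V_t$, where $V_t = \bigoplus_{n \geq 0} U_{-t}^{\otimes n}$. The commutant $\cM'$ is generated by the $W_r(\eta)$, with $\eta$ in the complex conjugate $K'$ of $K$. Note that $V_t \ell(\xi) V_t^* = \ell(U_{-t}\xi)$, and likewise for $r(\xi)$.

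Let $\cH = L^2(\R, \cF) = \cF \otimes L^2(\R)$, and let $(\lambda_t \zeta)(s) = \zeta(s - t)$ on $L^2(\R)$. Bounded functions act on $L^2(\R)$ by multiplication. The crossed product $M = \cM \rtimes_\sigma \R$ is generated by the fields $s \mapsto \sigma_{-s}(x)$, $x \in \cM$, and the unitaries $1 \otimes \lambda_t$. By the commutation theorem \cite[Section X.1]{Ta03}, its commutant is generated by $\cM' \otimes 1$ and the unitaries $V_t \otimes \lambda_{-t}$. We conjugate both algebras by the unitary field $s \mapsto V_s$ and obtain
\begin{align}
M &= \{ W(\xi) \otimes 1,\ v_t : \xi \in K,\ t \in \R \}'', \label{core} \\
M' &= \{ D_\eta,\ 1 \otimes \lambda_t : \eta \in K',\ t \in \R \}'', \label{commutant}
\end{align}
where
\[
v_t = V_t \otimes \lambda_t, \qquad (D_\eta \zeta)(s) = W_r(U_{-s}\eta)\zeta(s).
\]

Let $p_\Omega$ be the projection onto $\C\Omega$. Evaluating on elementary tensors gives $[r(\eta), \ell(\xi)] = 0$ and $[r(\eta)^*, \ell(\xi)] = \langle \xi, \eta \rangle p_\Omega$. Hence, with $f(s) = \langle U_s\xi, \eta \rangle$,
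\begin{equation}\label{commutator}
[D_\eta, \ell(\xi) \otimes 1] = p_\Omega \otimes f, \qquad [D_\eta, \ell(\xi)^* \otimes 1] = - p_\Omega \otimes \overline{f}.
\end{equation}

\subsection{Amenability and creation operators}

As usual, \emph{amenable} means injective. Thus $P \subset \B(\cK)$ is amenable when it is the range of a norm one projection on $\B(\cK)$. Equivalently, completely positive contractions into $P$ extend from a ${\rm C}^*$-algebra to any larger one. The commutant of an amenable von Neumann algebra is amenable. See \cite[Chapter XV]{Ta03} for these facts.

Consider the unital ${\rm C}^*$-algebras $\cS \subset \cT \subset \B(\cH)$ given by
\begin{align*}
\cS &= {\rm C}^*( W(\xi) \otimes 1,\ v_t : \xi \in K,\ t \in \R), \\
\cT &= {\rm C}^*( \ell(\xi) \otimes 1,\ v_t : \xi \in H,\ t \in \R).
\end{align*}
By \eqref{core}, we have $\cS'' = M$.

\begin{lem}\label{bidual}
The von Neumann algebra $\cT^{**}$ is amenable.
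\end{lem}

\begin{proof}
Realize $\cT^{**}$ as a von Neumann algebra on a Hilbert space $\cK$. Take an orthonormal basis $(\xi_i)$ of $H$ and put $L_i = \ell(\xi_i) \otimes 1 \in \cT$. Then $L_i^* L_j = \delta_{ij}$, the $v_t$ normalize ${\rm C}^*(L_i : i)$, and the $L_i$ and $v_t$ together generate $\cT$. On $\B(\cK)$, define the projection $z = 1 - \sum_i L_i L_i^*$ and the normal unital completely positive map
\[
\theta(X) = zXz + \sum_i L_i X L_i^*.
\]
It fixes $R = \{L_i, L_i^* : i\}'$ pointwise. Conversely, $\theta(X) L_i = L_i X$ and $L_i^* \theta(X) = X L_i^*$, so every fixed point lies in $R$. A pointwise $\sigma$-weak cluster point of $\frac1n \sum_{k = 1}^n \theta^k$ is therefore a norm one projection of $\B(\cK)$ onto $R$.

The automorphisms $\Ad v_t$ preserve $R$. Averaging them against an invariant mean on the discrete abelian group $\R$ gives a norm one projection of $R$ onto $R \cap \{v_t : t \in \R\}' = (\cT^{**})'$. Thus $(\cT^{**})'$ is amenable, and so is $\cT^{**}$.
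\end{proof}

\section{Structural results for the continuous core}\label{results}

Throughout this section, $\cM$ is of type ${\rm III_1}$, $q \in M$ is a non-zero finite projection, and $\tau$ is the tracial state of $qMq$. We fix a von Neumann subalgebra $A \subset qMq$ and put $P = A' \cap qMq$.

\subsection{The averaging strategy}

An \emph{averaging map} for $A$ is a map $\Phi : \B(\cH) \to \B(\cH)$ that is a pointwise $\sigma$-weak limit of a net of finite sums
\[
T \mapsto \sum_i a_i^* T a_i, \qquad a_i \in A, \quad \sum_i a_i^* a_i = \sum_i a_i a_i^* = q.
\]
By compactness, every sequence of such sums has a cluster point. An averaging map is a completely positive contraction, and it has the following properties.
\begin{enumerate}
\item[(a)] It is $M'$-bimodular, satisfies $\Phi(T) = q\Phi(T)q$, and fixes $P$ pointwise.
\item[(b)] It maps $M$ into $qMq$, and its restriction to $M$ is normal.
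\end{enumerate}
Only normality needs an argument. We have $\tau(\Phi(x)) = \tau(qxq)$ for $x \in M$. So if $x_j \nearrow x$ in $M_+$, the positive element $\Phi(x) - \sup_j \Phi(x_j)$ has trace zero and hence vanishes.

\begin{prop}\label{criterion}
Suppose that some averaging map $\Phi$ for $A$ satisfies
\begin{equation}\label{vanishing}
\Phi(p \otimes |f|^2) = 0
\end{equation}
for all rank one projections $p \in \B(\cF)$ and all coefficients $f$. Then $P$ is amenable.
\end{prop}

\begin{proof}
{\bf Step (1): $\Phi(\cT) \subset qMq$.}
Let $T = (w \otimes 1)v_t$, where $w$ is a possibly empty word in the operators $\ell(\xi)$ and $\ell(\xi)^*$. Such elements span a norm dense subspace of $\cT$. By (a) and \eqref{commutant}, it suffices to show that $\Phi([y, T]) = 0$ for $y = 1 \otimes \lambda_s$ and for $y = D_\eta$ with $\eta \in K'$.

In the first case $[y, T] = 0$. In the second case $D_\eta$ commutes with $v_t \in M$. By \eqref{commutator} and the Leibniz rule, $[D_\eta, T]$ is then a finite sum of operators
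\[
X = (k \otimes g) v_t,
\]
where $k$ has rank at most one and $g$ is a coefficient or the conjugate of one. Since $XX^* = kk^* \otimes |g|^2$, the Schwarz inequality and \eqref{vanishing} give
\[
\Phi(X)\Phi(X)^* \leq \Phi(XX^*) = 0.
\]
Hence $\Phi([D_\eta, T]) = 0$.

{\bf Step (2): The identity of $P$ factors through $\cT^{**}$.}
Let $E_P : qMq \to P$ be the $\tau$-preserving conditional expectation. By Step (1), $E_P \circ \Phi$ is defined on $\cT$. Let $\Psi : \cT^{**} \to P$ be its normal extension, which is a completely positive contraction.

Regard $\cS^{**}$ as a von Neumann subalgebra of $\cT^{**}$. The inclusion $\cS \subset M$ extends to a normal surjective $*$-homomorphism $\rho : \cS^{**} \to M$. Its kernel is a direct summand, so there is a $*$-homomorphism $\iota : M \to \cS^{**}$ with $\rho \circ \iota = {\rm id}_M$.

The maps $\Psi$ and $E_P \circ \Phi \circ \rho$ agree on $\cS$, and both are normal on $\cS^{**}$, the second one by (b). They therefore agree on $\cS^{**}$. For $x \in P$ we obtain from (a) that
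\[
\Psi(\iota(x)) = E_P(\Phi(x)) = x.
\]
By Lemma \ref{bidual}, $\iota|_P$ extends to a completely positive contraction $\B(q\cH) \to \cT^{**}$. Composing it with $\Psi$ gives a norm one projection of $\B(q\cH)$ onto $P$.
\end{proof}

\subsection{Semisolidity}

The next theorem and its corollary give Theorem \ref{main}(1).

\begin{theo}\label{semisolid}
If $A$ is of type ${\rm II_1}$, then $P$ is amenable.
\end{theo}

\begin{cor}\label{prime}
The core $M$ is non-amenable and prime.
\end{cor}

\begin{proof}[Proof of Theorem \ref{semisolid}]
For each $n \geq 1$, choose $n \times n$ matrix units $(e_{ij})$ in $A$ with $\sum_i e_{ii} = q$, and put
\[
\Phi_n(T) = \frac1n \sum_{i, j} e_{ij} T e_{ji}.
\]
Any cluster point $\Phi$ of $(\Phi_n)$ is an averaging map.

Let $p \in \B(\cF)$ be a rank one projection and set $e = p \otimes 1$. By \eqref{core} we have $M \subset \B(\cF) \ovt L(\R)$, so $eMe$ lies in the \emph{abelian} algebra $p \otimes L(\R)$. Write $n\Phi_n(e) = CC^*$, where $C$ is the row with entries $e_{ij}e$. The entries of $C^*C$ are
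\[
e\, e_{ji} e_{kl}\, e = \delta_{ik}\, e\, e_{jl}\, e.
\]
Thus $C^*C$ is a direct sum of $n$ copies of the positive matrix $G = [e\, e_{jl}\, e]_{j, l}$ over $p \otimes L(\R)$. The diagonal entries of $G$ add up to $eqe \leq e$. Every character of $p \otimes L(\R)$ therefore sends $G$ to a positive scalar matrix of trace at most $1$, and so $\|G\| \leq 1$.

We conclude that $\|\Phi_n(e)\| \leq 1/n$, whence $\Phi(e) = 0$. Since $0 \leq p \otimes |f|^2 \leq \|f\|_\infty^2\, e$, condition \eqref{vanishing} holds and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
If $M$ were amenable, its crossed product by the dual action of $\R$ would be amenable too. By Takesaki duality that crossed product is $\cM \ovt \B(L^2(\R))$, which is not amenable.

Suppose that $M = M_1 \ovt M_2$ with diffuse factors $M_i$. Since $M$ is semifinite, both are of type ${\rm II}$. Choose non-zero finite projections $q_i \in M_i$ and take $q = q_1 \otimes q_2$. The ${\rm II_1}$ factors $q_i M_i q_i$ are each other's relative commutants in $qMq$, so both are amenable by Theorem \ref{semisolid}. Then $qMq$ is amenable, and so is $M \cong qMq \ovt \B(\ell^2)$, a contradiction.
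\end{proof}

\subsection{Solidity for mixing representations}

It remains to prove Theorem \ref{main}(2).

\begin{theo}\label{solid}
If $(U_t)$ is mixing and $A$ is diffuse, then $P$ is amenable.
\end{theo}

\begin{proof}
Choose unitaries $u_n \in A$ tending weakly to $0$, and let $\Phi$ be a cluster point of the maps $T \mapsto u_n^* T u_n$. If $T$ is compact, then $Tu_n \to 0$ strongly, so $\Phi(T) = 0$.

Let $Y = p \otimes g$, where $p$ is a rank one projection and $g \in C_0(\R)$. We show that $\Phi(Y) = 0$. Since $(U_t)$ is mixing, this gives \eqref{vanishing}, and Proposition \ref{criterion} then finishes the proof.

Put $h_j = j\, 1_{[0, 1/j]}$ and $x_j = \int_\R h_j(t) v_t \, dt \in M$. The $x_j$ are contractions tending strongly to $1$. For $\zeta \in \cH$,
\[
(Y x_j \zeta)(s) = \int_\R g(s)\, h_j(s - t)\, p V_{s - t}\, \zeta(t) \, dt.
\]
Each $pV_{s - t}$ has Hilbert-Schmidt norm $1$. So if $g$ has compact support, $Yx_j$ is a Hilbert-Schmidt operator, of Hilbert-Schmidt norm $\|g\|_2 \|h_j\|_2$. By uniform approximation, $Yx_j$ is compact for every $g \in C_0(\R)$.

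Consequently $\Phi(Y) = \Phi(Y(1 - x_j))$ for all $j$, and the Schwarz inequality gives
\[
\Phi(Y)^*\Phi(Y) \leq \|Y\|^2 \, \Phi\bigl((1 - x_j)^*(1 - x_j)\bigr).
\]
The right-hand side tends $\sigma$-weakly to $0$, because $\Phi$ is normal on $M$. Hence $\Phi(Y) = 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC15} R. Boutonnet and A. Carderi, \emph{Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups}, Geom. Funct. Anal. {\bf 25} (2015), 1688--1705.

\bibitem{BJKW00} O. Bratteli, P.~E.~T. Jorgensen, A. Kishimoto and R.~F. Werner, \emph{Pure states on $\mathcal{O}_d$}, J. Operator Theory {\bf 43} (2000), 97--143.

\bibitem{BO08} N.~P. Brown and N. Ozawa, \emph{${\rm C}^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. {\bf 88}, Amer. Math. Soc., 2008.

\bibitem{DKEP23} C. Ding, S. Kunnawalkam Elayavalli and J. Peterson, \emph{Properly proximal von Neumann algebras}, Duke Math. J. {\bf 172} (2023), 2821--2894.

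\bibitem{DP23} C. Ding and J. Peterson, \emph{Biexact von Neumann algebras}, arXiv:2309.10161.

\bibitem{Ho10} C. Houdayer, \emph{Structural results for free Araki-Woods factors and their continuous cores}, J. Inst. Math. Jussieu {\bf 9} (2010), 741--767; arXiv:0812.1325.

\bibitem{HI17} C. Houdayer and Y. Isono, \emph{Unique prime factorization and bicentralizer problem for a class of type ${\rm III}$ factors}, Adv. Math. {\bf 305} (2017), 402--455.

\bibitem{HRa15} C. Houdayer and S. Raum, \emph{Asymptotic structure of free Araki-Woods factors}, Math. Ann. {\bf 363} (2015), 237--267.

\bibitem{HRi11} C. Houdayer and \'E. Ricard, \emph{Approximation properties and absence of Cartan subalgebra for free Araki-Woods factors}, Adv. Math. {\bf 228} (2011), 764--802.

\bibitem{Is15} Y. Isono, \emph{Examples of factors which have no Cartan subalgebras}, Trans. Amer. Math. Soc. {\bf 367} (2015), 7917--7937.

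\bibitem{Is26} Y. Isono, \emph{A boundary approach to rigidity of $q$-Araki--Woods factors}, arXiv:2610.27520.

\bibitem{KY26} S. Kunnawalkam Elayavalli and Z. Yang, \emph{Relative biexactness and mixing in von Neumann algebras}, arXiv:2606.11571.

\bibitem{Oz04} N. Ozawa, \emph{Solid von Neumann algebras}, Acta Math. {\bf 192} (2004), 111--117.

\bibitem{Oz06} N. Ozawa, \emph{A Kurosh-type theorem for type ${\rm II_1}$ factors}, Int. Math. Res. Not. (2006), Art. ID 97560.

\bibitem{Sh97} D. Shlyakhtenko, \emph{Free quasi-free states}, Pacific J. Math. {\bf 177} (1997), 329--368.

\bibitem{Sh04} D. Shlyakhtenko, \emph{Some estimates for non-microstates free entropy dimension, with applications to $q$-semicircular families}, Int. Math. Res. Not. (2004), no.~51, 2757--2772.

\bibitem{Ta03} M. Takesaki, \emph{Theory of operator algebras} II and III, Encyclopaedia Math. Sci. {\bf 125} and {\bf 127}, Springer, 2003.

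\bibitem{TY25} K. Toyosawa and Z. Yang, \emph{On relative biexactness of amalgamated free product von Neumann algebras}, arXiv:2505.19508.

\bibitem{Va05} S. Vaes, \emph{\'Etats quasi-libres libres et facteurs de type ${\rm III}$ (d'apr\`es D. Shlyakhtenko)}, S\'eminaire Bourbaki, Ast\'erisque {\bf 299} (2005), 329--350.

\end{thebibliography}

\end{document}
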